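\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}

\begin{document}

\title{Conditioning of restricted Fourier matrices:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the lower bound of Li and
Liao for the smallest singular value of a Fourier matrix whose nodes form
separated clumps. To isolate one node, we cancel each node of the other clumps
by a convex combination of shifts of the data, an operation that cannot
increase the norm. The rest is the triangle inequality and a harmonic sum. The
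proof gives smaller constants than the original one, and the gap it needs
between clumps does not depend on the super-resolution factor. The stability
estimate for MUSIC follows as a consequence.
\end{abstract}

\section{Introduction}

Consider $S$ point sources with distinct locations
$\Omega=\{\omega_j\}_{j=1}^S$ on the torus $\T=\mathbb{R}/\mathbb{Z}$ and
amplitudes $x\in\C^S$. The first $M+1$ Fourier coefficients of the measure
$\sum_j x_j\delta_{\omega_j}$, observed with noise $\eta$, form the vector
\[
y=\Phi_Mx+\eta .
\]
Here $\Phi_M$ is the \emph{Fourier} or \emph{Vandermonde} matrix
\[
\Phi_M=\big(z_j^m\big)_{0\le m\le M,\ 1\le j\le S},
\qquad z_j=e^{-2\pi i\omega_j}.
\]
How well the sources can be recovered from $y$ is governed by
\[
\sigma_{\min}(\Phi_M)=\min_{\|x\|_2=1}\|\Phi_Mx\|_2 .
\]

Let $d_{jk}=|\omega_j-\omega_k|_\T\in[0,1/2]$ denote distance on the torus, and
let $\Delta=\min_{j\ne k}d_{jk}$ be the \emph{minimum separation}. For
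$\Delta>1/M$, extremal functions give sharp bounds on $\sigma_{\min}(\Phi_M)$
\cite{moitra,aubel}. For $\Delta<1/M$, the arrangement of the nodes matters. Li
and Liao \cite{liliao,liliaofull} proved that if $\Omega$ splits into distant
clumps of at most $\lambda$ points, then $\sigma_{\min}(\Phi_M)$ decays at most
like $\mathrm{SRF}^{-\lambda+1}$, where $\mathrm{SRF}=1/(M\Delta)$ is the
\emph{super-resolution factor}.

The difficulty in such a bound is to separate one clump from the others, and
earlier proofs do this in three ways.
(a) Li and Liao \cite{liliaofull} and Kunis and Nagel \cite{kunis} multiply a
local Lagrange polynomial by a rapidly decaying kernel. The product does not
vanish on the other clumps, so they need kernel estimates and a duality
principle that tolerates errors.
(b) Batenkov, Diederichs, Goldman and Yomdin \cite{bdgy} show that narrow
clumps span nearly orthogonal subspaces. Batenkov and Goldman \cite{bg} combine
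this with Tur\'an's inequality.
(c) Li \cite{limulti} interpolates exactly, by splitting the distant nodes into
well-separated sets and applying the bounds for $\Delta>1/M$ to each. Chen, Lin
and Zhang \cite{chen} also interpolate exactly, using auxiliary nodes and
periodic nonuniform sampling.

Our proof is closest to \cite{limulti}, but it needs no decomposition of the
distant nodes and no result about the well-separated case. These are replaced
by one observation: if $0<d\le1/2$, then the origin lies in the convex hull of
the points $e^{2\pi ild}$, $0\le l\le 1/d$. As a result, a node at distance $d$
can be cancelled exactly, with no loss in norm, by giving up at most $1/d$
samples. It remains only to count the samples given up. The complete argument
is in Section~\ref{sec:proofs} and relies on no outside result.

\section{Smallest singular value under the clumps model}
\label{sec:main}

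We work with the model of \cite{liliao}.

\begin{assumption}[Separated clumps]
\label{as:clumps}
The set $\Omega$ is a disjoint union of nonempty \emph{clumps}
$\Lambda_1,\dots,\Lambda_A$. Write $\lambda_a=|\Lambda_a|$ and
$\lambda=\max_a\lambda_a$. For some $\alpha,\beta>0$:
\begin{enumerate}
\item every clump fits in an interval of length $1/M$;
\item $\Delta\ge\alpha/M$ and $\lambda-1<1/\alpha$;
\item points of different clumps are at least $\beta/M$ apart.
\end{enumerate}
\end{assumption}

Our constants depend only on $\lambda_a$ and $M$. Put
\begin{align*}
\theta_a&=\frac{\lambda_a}{M}\Big\lfloor\frac{M}{\lambda_a}\Big\rfloor
\sin\frac{\pi}{\lambda_a},\\
\Gamma_a&=\Big(\sum_{r=1}^{\lambda_a}
\big((r-1)!\,(\lambda_a-r)!\big)^{-2}\Big)^{1/2},\\
C_a&=\sqrt{2\lambda_a}\;\theta_a^{-\lambda_a+1}\,\Gamma_a .
\end{align*}
A zeroth power is read as $1$, so $C_a=\sqrt2$ when $\lambda_a=1$. The
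following is the main theorem of Li and Liao \cite[Theorem~1]{liliao}.

\begin{theorem}
\label{thm:LL}
Suppose that $M\ge S^2$ and that Assumption~\ref{as:clumps} holds with
\begin{equation}
\label{eq:oldsep}
\beta\ge 20\,S^{1/2}\lambda^{5/2}\alpha^{-1/2}.
\end{equation}
Then
\begin{equation}
\label{eq:main}
\sigma_{\min}(\Phi_M)\ge\sqrt M\,
\Big(\sum_{a=1}^A C_a^2\,\alpha^{-2(\lambda_a-1)}\Big)^{-1/2}.
\end{equation}
\end{theorem}

We obtain it from a stronger statement, in which the gap between clumps is
independent of $\alpha$ and only logarithmic in the number of clumps.

\begin{theorem}
\label{thm:new}
Suppose that $M\ge\lambda$ and that Assumption~\ref{as:clumps} holds. If $A>1$,
suppose also that
\begin{equation}
\label{eq:newsep}
\beta\ge4\lambda^2(1+\log A).
\end{equation}
Then \eqref{eq:main} holds.
\end{theorem}

The constants of Li and Liao are written out in the final version of
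\cite[Theorem~2.7]{liliaofull}. In our notation they are
\[
\frac{20\sqrt2}{19}\,\lambda_a\,\tilde\theta_a^{-\lambda_a+1}\,\Gamma_a ,
\]
where $\tilde\theta_a$ is defined like $\theta_a$, with $\sin t$ replaced by
$(t^2-t^4/3)^{1/2}$ at $t=\pi/\lambda_a$. Since $\sin^2t\ge t^2-t^4/3$, our
$C_a$ is smaller than theirs by a factor of at least
$\frac{20}{19}\sqrt{\lambda_a}$. The exponent of $\alpha$ is optimal
\cite{liliaofull}.

Some later results go beyond Theorem~\ref{thm:LL} in directions that we do not
pursue. The bounds in \cite{kunis,chen} avoid the loss in $A$ caused by the sum
in \eqref{eq:main}, and those in \cite{limulti,chen} allow $\beta$ of order
$\lambda$. Our contribution is the simplicity of the proof.

The ingredients of that proof have precedents. Bounding $\sigma_{\min}(\Phi_M)$
by interpolation, and treating a single clump with a Lagrange polynomial in
$z^q$, are ideas of \cite{liliaofull}. Exact interpolants built as products,
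with degrees adapted to the nodes, appear in \cite{limulti}. For functions of a
real variable, frequencies are removed by averaging translates in the work of
Haraux \cite{haraux} and of Kozma and Oravecz \cite{kozma}; the latter also pay
a length proportional to the sum of the reciprocal frequencies. Finally, the
convex hull observation is a classical fact about roots of polynomials with
nonnegative coefficients; see \cite{kepka} for that subject. What appears to be
new is its use for separating clumps.

\section{MUSIC and its tolerance to noise}
\label{sec:music}

We recall the application that motivated Theorem~\ref{thm:LL}. Let $M=2L$ with
$L\ge S$, and let $x_{\min}=\min_j|x_j|>0$. The MUSIC algorithm \cite{schmidt}
forms the Hankel matrix $\calH(y)=(y_{r+s})_{r,s=0}^L$. Let $\widehat P$ be the
orthogonal projection onto the complement of its $S$ leading left singular
vectors, and let $\phi(\omega)=(e^{-2\pi il\omega})_{l=0}^L$. The sources are
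estimated by the $S$ deepest local minima of the \emph{noise-space correlation
function}
\[
\widehat\calR(\omega)=\|\widehat P\phi(\omega)\|_2/\|\phi(\omega)\|_2 .
\]
Write $P$ and $\calR$ for the same objects when $\eta=0$. The zero set of
$\calR$ is $\Omega$. The next statement recovers \cite[Theorem~3]{liliao}.

\begin{theorem}
\label{thm:music}
Suppose that the hypotheses of Theorem~\ref{thm:LL} or Theorem~\ref{thm:new}
hold with $L$ in place of $M$, and let
$K=\sum_aC_a^2\alpha^{-2(\lambda_a-1)}$ with the corresponding constants. Let
$\varepsilon>0$, $\nu>1$ and $\eta\sim\mathcal N(0,\sigma^2I)$. If
\[
\frac{\sigma}{x_{\min}}\le
\frac{M\varepsilon}{4K\sqrt{\nu(M+2)\log(M+2)}},
\]
then $\|\widehat\calR-\calR\|_\infty\le\varepsilon$ with probability at least
$1-(M+2)^{1-\nu}$.
\end{theorem}

The admissible noise level thus scales like $\mathrm{SRF}^{-2\lambda+2}$. Under
\eqref{eq:newsep}, this remains true as $\alpha\to0$ with the gaps between the
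clumps held fixed.

\section{Proofs}
\label{sec:proofs}

\subsection{Two lemmas}

For a polynomial $p(z)=\sum_lp_lz^l$, let $\|p\|_1=\sum_l|p_l|$. This norm
satisfies $\|gh\|_1\le\|g\|_1\|h\|_1$. Throughout, the index $j$ is fixed.

\begin{lemma}
\label{lem:filter}
Let $p$ have degree $n\le M$, with $p(z_j)=1$ and $p(z_k)=0$ for all $k\ne j$.
Then for every $x\in\C^S$,
\[
\sqrt{M+1-n}\;|x_j|\le\|p\|_1\,\|\Phi_Mx\|_2 .
\]
\end{lemma}

\begin{proof}
Let $f=\Phi_Mx$, so that $f_m=\sum_kx_kz_k^m$. For $0\le m\le M-n$,
\[
\sum_{l=0}^np_lf_{m+l}=\sum_kx_k\,p(z_k)\,z_k^m=x_jz_j^m .
\]
Take the $\ell^2$ norm over $m$ and apply the triangle inequality, noting that
each $(f_{m+l})_{m=0}^{M-n}$ is a subvector of $f$.
\end{proof}

\begin{lemma}
\label{lem:hull}
For each $k\ne j$ there is a polynomial $h_k$ of degree at most $1/d_{jk}$ with
\[
h_k(z_j)=1,\qquad h_k(z_k)=0,\qquad\|h_k\|_1=1 .
\]
\end{lemma}

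\begin{proof}
Let $d=d_{jk}$, $w=z_k/z_j=e^{\pm2\pi id}$ and $N=\lfloor1/d\rfloor$. The
points $1,w,\dots,w^N$ cut the unit circle into arcs of length at most
$2\pi d\le\pi$. Hence no open half-circle contains all of them, and the origin
lies in their convex hull. Write $0=\sum_{l=0}^Nc_lw^l$ with $c_l\ge0$ and
$\sum_lc_l=1$, and take $h_k(z)=\sum_lc_l(z/z_j)^l$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:new}}

Let $\omega_j$ be the $r$-th point of $\Lambda_a$, counted along the interval
that contains this clump. Put $q=\lfloor M/\lambda_a\rfloor\ge1$ and
\[
p(z)=\prod_{\omega_k\in\Lambda_a\setminus\{\omega_j\}}
\frac{z^q-z_k^q}{z_j^q-z_k^q}\ \prod_{\omega_k\notin\Lambda_a}h_k(z).
\]
The denominators are nonzero by \eqref{eq:near} below, so $p(z_j)=1$ and
$p(z_k)=0$ for $k\ne j$. We bound the norm and the degree of $p$.

\emph{Norm.} Only the first product contributes. If it is not empty, then
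$M\ge\lambda_a\ge2$. For the $s$-th point $\omega_k$ of $\Lambda_a$, $s\ne r$,
we then have $|r-s|\alpha/M\le d_{jk}\le1/M$. In particular
$qd_{jk}\le1/\lambda_a$, and concavity of the sine on $[0,\pi/\lambda_a]$ gives
\begin{equation}
\label{eq:near}
\begin{aligned}
\tfrac12|z_j^q-z_k^q|&=\sin(\pi qd_{jk})\\
&\ge\lambda_aqd_{jk}\sin\frac{\pi}{\lambda_a}\ge\theta_a\alpha\,|r-s| .
\end{aligned}
\end{equation}
Each numerator $z^q-z_k^q$ has norm $2$. Therefore
\begin{equation}
\label{eq:norm}
\|p\|_1\le\frac{(\theta_a\alpha)^{-\lambda_a+1}}{(r-1)!\,(\lambda_a-r)!}.
\end{equation}

\emph{Degree.} From each of the other clumps, choose a point nearest to
$\omega_j$. These points and $\omega_j$ are pairwise at least $\beta/M$ apart.
So on each of the two half-circles starting at $\omega_j$, the $m$-th chosen
point is at distance at least $m\beta/M$ from $\omega_j$. A clump has at most
$\lambda$ points, so by \eqref{eq:newsep} the second product has degree at most
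\[
\sum_{\omega_k\notin\Lambda_a}\frac1{d_{jk}}
\le2\lambda\sum_{m=1}^{A-1}\frac{M}{m\beta}\le\frac{M}{2\lambda}.
\]
(Both sums are empty if $A=1$.) The first product has degree
$(\lambda_a-1)q\le M-M/\lambda_a$. Hence $\deg p\le M-M/(2\lambda_a)$.

Lemma~\ref{lem:filter} and \eqref{eq:norm} now give
\[
|x_j|\le\sqrt{\frac{2\lambda_a}{M}}\;
\frac{(\theta_a\alpha)^{-\lambda_a+1}}{(r-1)!\,(\lambda_a-r)!}\;
\|\Phi_Mx\|_2 .
\]
Squaring and summing over $r$ and $a$, we obtain
\[
\|x\|_2^2\le\frac{\|\Phi_Mx\|_2^2}{M}
\sum_{a=1}^AC_a^2\,\alpha^{-2(\lambda_a-1)},
\]
which is \eqref{eq:main}. \qed

\subsection{Proof of Theorem~\ref{thm:LL}}

We check the hypotheses of Theorem~\ref{thm:new}. Clearly $M\ge\lambda$. Since
$\Delta\ge\alpha/M$, Assumption~\ref{as:clumps} also holds with
$\beta'=\max(\alpha,\beta)$ in place of $\beta$. If $\alpha\le1$, then
\eqref{eq:oldsep} gives $\beta'\ge20\lambda^2A^{1/2}$. If $\alpha>1$, then
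$\lambda=1$ and $(\beta')^3\ge\alpha\beta^2\ge400A$. In both cases
\[
\beta'\ge7\lambda^2A^{1/3}\ge4\lambda^2(1+\log A),
\]
because the maximum of $t^{-1/3}(1+\log t)$ is $3e^{-2/3}<7/4$. \qed

\subsection{Proof of Theorem~\ref{thm:music}}

We follow the route of \cite{liliao}, which is a Wedin-type perturbation bound
followed by a Gaussian tail estimate. Let $E=\calH(\eta)$ and
\[
H=\calH(\Phi_Mx)=\Phi_L\,\mathrm{diag}(x)\,\Phi_L^T .
\]
By \eqref{eq:main}, the matrix $H$ has rank $S$ and
$\sigma_S(H)\ge x_{\min}L/K$. Weyl's inequality gives
\[
\|\widehat P(H+E)\|_2=\sigma_{S+1}(H+E)\le\|E\|_2,
\]
so $\|\widehat PH\|_2\le2\|E\|_2$. Orthogonal projections of equal rank satisfy
$\|\widehat P-P\|_2=\|\widehat P(I-P)\|_2$ \cite[Section~I.5]{stewart}, and
$I-P=HH^\dagger$. Thus
\begin{equation}
\label{eq:wedin}
\|\widehat\calR-\calR\|_\infty\le\|\widehat PHH^\dagger\|_2
\le\frac{4K\|E\|_2}{Mx_{\min}} .
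\end{equation}

For fixed $D\times D$ matrices $B_k$ and independent standard normal variables
$\gamma_k$, \cite[Theorem~4.1.1]{tropp} states that
\[
\mathbb P\Big\{\Big\|\sum_k\gamma_kB_k\Big\|_2\ge t\Big\}\le2D\,e^{-t^2/(2v)},
\]
where $v$ is the larger of $\|\sum_kB_kB_k^*\|_2$ and $\|\sum_kB_k^*B_k\|_2$.
Take $B_k=\sigma\calH(e_k)$, where $e_0,\dots,e_M$ is the standard basis. Then
$2D=M+2$ and $2v=\sigma^2(M+2)$. With probability at least $1-(M+2)^{1-\nu}$,
we therefore have
\[
\|E\|_2\le\sigma\sqrt{\nu(M+2)\log(M+2)} .
\]
Substituting this into \eqref{eq:wedin} completes the proof. \qed

\end{document}
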